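# Konno's genus bound for configurations of surfaces, without neck stretching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Konno's adjunction inequality for configurations of square-zero surfaces in a 4-manifold. We use one fixed metric and perturb the Seiberg–Witten equations by linear combinations of Thom forms of the surfaces. A Weitzenböck estimate shows that large perturbations admit no solutions if every surface violates the adjunction inequality. A Leray–Schauder degree computation then gives a contradiction.

## 1. Introduction

### The theorem

Let $X$ be a closed oriented smooth 4-manifold, let $b=b^+(X)$, and let $c\in H^2(X;\mathbb Z)$ be characteristic. Let $\Sigma_1,\dots,\Sigma_k\subset X$ be closed connected oriented embedded surfaces whose Poincaré duals $\alpha_i$ satisfy
$$\alpha_i^2=0,\qquad c\cdot\alpha_i\ne0 .$$
Put
$$P=\{t\in[0,\infty)^k:\ \text{the surfaces }\Sigma_i\text{ with }t_i>0\text{ are pairwise disjoint}\}.$$
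We write $|t|=\sum t_i$, $\ \alpha(t)=\sum t_i\alpha_i$, and $\chi^-(\Sigma)=\max\{-\chi(\Sigma),0\}$.

Fix a maximal positive definite subspace $V^+\subset H^2(X;\mathbb R)$. Call a continuous map $G:P\to V^+$ *admissible* if there are $R_i>0$ such that
$$G(t)\cdot\alpha_i=c\cdot\alpha_i\quad\text{whenever }t_i\ge R_i .$$
Such a map is nonzero outside a compact set, so it induces
$$G^*:H^b(V^+,V^+\setminus 0;\mathbb Z)\to H^b_c(P;\mathbb Z).$$

**Theorem 1** (Konno [K1, Theorem 2.11]). *Suppose that $b_1(X)=0$, $c^2>\operatorname{sign}(X)$, $k>b$, and:*

*(i) some continuous map $j:\mathbb R^b\to P$ induces an isomorphism $H^b_c(P;\mathbb Z)\to H^b_c(\mathbb R^b;\mathbb Z)$;*

*(ii) $G^*\neq0$ for every admissible $G$.*

*Then $-\chi(\Sigma_i)\ge|c\cdot\alpha_i|$ for at least one $i$.*

Hypotheses (i) and (ii) are Konno's Condition 1, with $V^+$ identified with its dual by the intersection form. The map $j$ is understood to be proper, so that it acts on compactly supported cohomology.

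### Previous work

The Seiberg–Witten adjunction inequality goes back to Kronheimer and Mrowka [KM1]. Strle [St] proved a version for $b^+$ disjoint surfaces of positive square, and Dai, Ho and Li [DHL] simplified the case $b^+=1$. Theorem 1 implies Strle's inequality in its $\chi^-$ form [K1, Corollary 2.15].

Konno's proof has four parts.

1. It constructs a family of metrics over $P$ by stretching necks around the surfaces.
2. It locates the wall of reducible solutions by studying the limits of self-dual harmonic forms for these metrics.
3. It proves a wall-crossing statement using equivariant virtual neighbourhoods for families.
4. It applies the long-neck estimates of [KM2].

The general families wall-crossing formula is due to Li and Liu [LL]. Baraglia and Konno [BK] gave a simpler proof of it, using families Bauer–Furuta maps and equivariant cohomology. The simplest existing route to Theorem 1 that I know is Konno's, with [BK] in place of part 3. The later accounts [K2, K3] also use families of stretched metrics.

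### What is new

We replace the family of metrics by the linear family of perturbations $\eta_t=\sum t_i\eta_i$, where $\eta_i$ is a Thom form of $\Sigma_i$. The key estimate, which to my knowledge is new, is Proposition 3: for one fixed metric, a solution of the $\eta_t$-perturbed equations forces
$$\sum_i t_i\bigl(c\cdot\alpha_i-\chi^-(\Sigma_i)\bigr)\le C\bigl(1+\sqrt{|t|}\bigr).$$
This estimate takes the place of part 4, and it simplifies each of the other parts.

- No family of metrics is constructed.
- No limits of harmonic forms are needed. The wall is given by the affine equation $(2\pi c+\alpha(t))^+=0$.
- The function spaces and linear operators do not depend on $t$. Wall crossing therefore reduces to the fact that a map omitting values arbitrarily close to $0$ has degree zero. We use no moduli spaces, families invariants or equivariant cohomology.

The proof assumes only textbook material: Hodge theory, elliptic estimates, the Weitzenböck and index formulas for the Dirac operator [Mo], and the basic properties of the Leray–Schauder degree [De, §8].

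Several ideas are borrowed. Perturbing by a geometrically chosen 2-form comes from Witten [Wi] and Taubes [Ta], and the large parameter from Taubes. Step 3 of Proposition 3 uses Bogomolny's inequality for vortices [Bo]. Treating the equations as an equivariant compact perturbation of a linear map follows Furuta [Fu] and Bauer–Furuta [BF]. Lemma 4 is classical (see [IMV]), and a metric like that of Lemma 2 appears in [K1, Remark 3.1]. We prove both lemmas here.

## 2. The metric and the equations

By small isotopies, make the surfaces pairwise transverse and without triple points. Disjoint surfaces remain disjoint, and we keep the original set $P$.

**Lemma 2.** *There is a metric on $X$ in which each $\Sigma_i$ has a tubular neighbourhood $N_i$ isometric to a product $\mathbb D\times\Sigma_i$. Here $\mathbb D$ is a small flat disc, and the Gauss curvature $\kappa_i$ of $\Sigma_i$ does not change sign. Disjoint surfaces have disjoint neighbourhoods.*

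*Proof.* On $\Sigma_i$ choose a 2-form with integral $2\pi\chi(\Sigma_i)$ which does not change sign and vanishes near the double points. It is the curvature form of a metric on $\Sigma_i$: change any metric conformally by solving a Poisson equation. This metric is flat near the double points. So each double point has a chart in $X$ in which the two surfaces are the complementary coordinate planes, parametrised isometrically.

Take an auxiliary metric on $X$ which is Euclidean in these charts. Since $\alpha_i^2=0$, the normal bundle of $\Sigma_i$ has an orthonormal frame, which we may take to be constant near the double points. For small $\mathbb D$, the normal exponential map identifies $\mathbb D\times\Sigma_i$ with a neighbourhood $N_i$. Give $N_i$ the product metric.

If $\mathbb D$ is small enough, the $N_i$ overlap only near the double points, where both product metrics are the Euclidean metric of the chart. So the metrics agree on overlaps. After shrinking $\mathbb D$, they extend to $X$. ∎

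Fix this metric. Write $s$ for its scalar curvature and $\Delta=d^*d$. On $N_i$ use oriented orthonormal coframes with $e^1,e^2$ the coordinate coframe of $\mathbb D$ and $e^3,e^4$ an oriented coframe of $\Sigma_i$.

Choose $f\in C_c^\infty(\mathbb D)$ with $f\geq0$ and $\int f=1$. Let $f_i$ be its pullback to $N_i$, extended by zero. The closed form $\eta_i=f_i\,e^1\wedge e^2$ represents $\alpha_i$. For $t\in P$ put
$$\eta_t=\sum t_i\eta_i,\qquad h=\sum t_if_i .$$
The tubes $N_i$ with $t_i>0$ are disjoint, and $\eta_t=h\,e^1\wedge e^2$ on each of them.

Fix a spin$^c$ structure with first Chern class $c$ and spinor bundles $S^\pm$. For a unitary connection $A$ on its determinant line put $F=iF_A$. This is a real closed form representing $2\pi c$. For $\varphi\in\Gamma(S^+)$, let $q=q(\varphi)$ be the real self-dual 2-form with components
$$q_{lm}=-\tfrac12\langle i\,e^l\cdot e^m\cdot\varphi,\varphi\rangle\qquad(l\neq m).$$
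Our conventions are $e^l\cdot e^l=-1$ and $|e^l\wedge e^m|=1$. They give $|q|^2=\frac12|\varphi|^4$ and $|q_{lm}|\le\frac12|\varphi|^2$.

We study the equations
$$D_A\varphi=0,\qquad (F+\eta_t)^+=q(\varphi).\tag{SW$_t$}$$
If $D_A\varphi=0$ and $u=|\varphi|^2$, the Weitzenböck formula $D_A^2=\nabla^*\nabla+\frac s4+\frac12F_A\cdot$ gives
$$\tfrac12\Delta u+|\nabla\varphi|^2+\tfrac s4u+\langle F,q\rangle=0.\tag{1}$$

## 3. The estimate

Below, $C$ denotes constants independent of $t$ and of the solution.

**Proposition 3.** *If $t\in P$ and $(A,\varphi)$ is a smooth solution of* (SW$_t$)*, then*
$$|\varphi|^2\le h+C\bigl(1+\sqrt{|t|}\bigr)\tag{2}$$
*and*
$$\sum_i t_i\bigl(c\cdot\alpha_i-\chi^-(\Sigma_i)\bigr)\le C\bigl(1+\sqrt{|t|}\bigr).\tag{3}$$

*Proof.* **Step 1: the maximum principle.** The curvature equation gives
$$\langle F,q\rangle=|q|^2-hq_{12}\ge\tfrac12u(u-h).$$
Hence (1) implies $u\,(u-h+\frac s2)\le-\Delta u$.

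Let $M$ be the maximum of $u-h$. At a point where it is attained, we have $u\ge M$ and $-\Delta u\le-\Delta h\le C|t|$. So either $M\le\max|s|$ or $\frac12M^2\le C|t|$. This proves (2).

**Step 2: the Weitzenböck formula on $X$.** The curvature equation also gives
$$\langle F,q\rangle=|F^+|^2+\tfrac12h(F_{12}+F_{34}).$$
The last term has a topological integral:
$$\int_XhF_{34}=\int_X\eta_t\wedge F=2\pi\,c\cdot\alpha(t).$$
Integrating (1), we obtain
$$\mathcal E+\int_X\tfrac s4u+\pi\,c\cdot\alpha(t)=0,\qquad\text{where}\quad \mathcal E=\int_X\Bigl(|\nabla\varphi|^2+|F^+|^2+\tfrac12hF_{12}\Bigr).\tag{4}$$

**Step 3: the Weitzenböck formula on the normal discs.** We bound $\mathcal E$ from below. On a disc $\mathbb D\times\{\mathrm{pt}\}\subset N_i$, consider the formally self-adjoint operator $\partial=e^1\cdot\nabla_1+e^2\cdot\nabla_2$ on spinors. The metric is a product and $\mathbb D$ is flat, so $[\nabla_1,\nabla_2]=-\frac i2F_{12}$. For a compactly supported section $\xi$ of $S^+$ over the disc, it follows that
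$$0\le\int_{\mathbb D}|\partial\xi|^2=\int_{\mathbb D}\Bigl(|\nabla_1\xi|^2+|\nabla_2\xi|^2+F_{12}\,q(\xi)_{12}\Bigr).$$

Fix a smooth compactly supported function $\mathbb D\to[0,1]$ equal to $1$ on $\operatorname{supp}f$. Let $\psi$ be its pullback to the tubes with $t_i>0$, extended by zero. Take $\xi=\psi\varphi$ and integrate over all the discs in these tubes:
$$0\le\int_X\Bigl(|\nabla(\psi\varphi)|^2+\psi^2F_{12}\,q_{12}\Bigr).\tag{5}$$

For the first term, integration by parts gives
$$\int_X|\nabla(\psi\varphi)|^2=\int_X\bigl(\psi^2|\nabla\varphi|^2+(\psi\Delta\psi)u\bigr)\le\int_X\bigl(|\nabla\varphi|^2+(\psi\Delta\psi)u\bigr).$$

For the second term, we have $q_{12}=F^+_{12}+\frac12h$ and $\psi^2h=h$. Since $2(F_{12}^\pm)^2\le|F^\pm|^2$, we also have
$$F_{12}F_{12}^+=(F_{12}^+)^2+F_{12}^+F_{12}^-\le\tfrac32(F_{12}^+)^2+\tfrac12(F_{12}^-)^2\le\tfrac34|F^+|^2+\tfrac14|F^-|^2 .$$
Using $\int_X(|F^+|^2-|F^-|^2)=4\pi^2c^2$, we conclude that
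$$\int_X\psi^2F_{12}\,q_{12}\le\int_X\Bigl(|F^+|^2+\tfrac12hF_{12}\Bigr)-\pi^2c^2 .$$

Substituting these two bounds into (5) yields
$$\mathcal E\ge\pi^2c^2-\int_X(\psi\Delta\psi)u.\tag{6}$$

**Step 4: Gauss–Bonnet.** Put $\rho=\max\{\psi\Delta\psi-\frac s4,\,0\}$, which is bounded independently of $t$. By (4), (6) and (2),
$$\pi\,c\cdot\alpha(t)+\pi^2c^2\le\int_X\rho u\le\int_X\rho h+C\bigl(1+\sqrt{|t|}\bigr).$$
Where $t_if_i>0$, we have $\Delta\psi=0$ and $s=2\kappa_i$. Since $\kappa_i$ does not change sign,
$$\int_X\rho h=\sum_it_i\int_{\Sigma_i}\max\{-\tfrac12\kappa_i,0\}=\pi\sum_it_i\,\chi^-(\Sigma_i).$$
This proves (3). ∎

## 4. The degree argument

Let $U$ be a bounded open subset of a Banach space. Let $\Phi=\mathrm{id}+K$ on $\overline U$, where $K$ is compact, meaning continuous with relatively compact image. If $\Phi\neq0$ on $\partial U$, we write $\deg(\Phi,U)$ for the Leray–Schauder degree at $0$.

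This degree is computed by replacing $K$ with any sufficiently close approximation taking values in a finite-dimensional subspace, and taking the Brouwer degree on that subspace. It is invariant under compact homotopies with no zeros on $\partial U$. If it is nonzero, then $\Phi(U)$ contains a neighbourhood of $0$.

**Lemma 4.** *Let $S^1$ act on $E_0\oplus E_1$, trivially on the real Banach space $E_0$ and by scalars on the complex Banach space $E_1$. Suppose that $U$ is invariant and that $\Phi$, as above, is equivariant. Then*
$$\deg(\Phi,U)=\deg(\Phi_0,U\cap E_0),$$
*where $\Phi_0:\overline U\cap E_0\to E_0$ is the restriction of $\Phi$.*

*Proof.* Approximate $K$ by a map into a finite-dimensional subspace $\mathbb R^n\oplus\mathbb C^m\subset E_0\oplus E_1$, and average over $S^1$ to restore equivariance. Restrict to this subspace, approximate by a smooth map, and average again. This reduces us to a smooth equivariant $\Phi$ on $\mathbb R^n\oplus\mathbb C^m$.

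For $y\in\mathbb R^n$ and a complex $m\times m$ matrix $\Lambda$, consider the equivariant map
$$\Phi'(x,z)=\Phi(x,z)-(y,\Lambda z).$$
If $(y,\Lambda)$ is small, neither degree changes. When $z\ne0$, the linear map $(y,\Lambda)\mapsto(y,\Lambda z)$ is onto. By the parametric form of Sard's theorem, for almost every $(y,\Lambda)$ all zeros of $\Phi'$ with $z\neq0$ are nondegenerate, hence isolated. But such zeros come in circles, so there are none.

For almost every $y$, the zeros $x$ of $\Phi_0-y$ are nondegenerate and finite in number. At $(x,0)$ the derivative of $\Phi'$ commutes with $S^1$. It therefore has the form $d\Phi_0(x)\oplus(T_x-\Lambda)$, with $T_x$ complex linear and independent of $\Lambda$. For almost every $\Lambda$, each $T_x-\Lambda$ is invertible, and so has positive real determinant. The two degrees then count the same points with the same signs. ∎

Identify $H^2(X;\mathbb R)$ with the space $\mathcal H^+\oplus\mathcal H^-$ of harmonic forms, and put
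$$w(t)=(2\pi c+\alpha(t))^+\in\mathcal H^+ .$$
Fix a linear identification $\mathbb R^b=\mathcal H^+$.

**Proposition 5.** *Suppose $b_1(X)=0$ and $c^2>\operatorname{sign}(X)$. Let $B\subset\mathbb R^b$ be an open ball and let $j:\overline B\to P$ be continuous. If* (SW$_t$) *has no solution for $t\in j(\partial B)$, then $w\circ j\ne0$ on $\partial B$ and $\deg(w\circ j,B)=0$.*

*Proof.* Fix a smooth connection $A_0$, with Dirac operator $D_0$ and $F_0=iF_{A_0}$. For $A=A_0-ia$, we have $F=F_0+da$ and $D_A\varphi=D_0\varphi-\frac i2a\cdot\varphi$. Let $\mathcal A$ be the space of real 1-forms of Sobolev class $W^{1,6}$ with $d^*a=0$. The complex index of $D_0$ is
$$\nu=\tfrac18\bigl(c^2-\operatorname{sign}(X)\bigr)>0 .$$
We add a summand $\mathbb C^\nu$ to the target of the equations, and define
$$\mu:\overline B\times\mathcal A\times W^{1,6}(S^+)\to L^6(\Lambda^+)\oplus L^6(S^-)\oplus\mathbb C^\nu,$$
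$$\mu(x,a,\varphi)=\bigl((F_0+da+\eta_{j(x)})^+-q(\varphi),\ D_A\varphi,\ 0\bigr).$$

*The linear part.* Since $b_1(X)=0$, the map $L_0(x,a)=x+d^+a$ is an isomorphism $\mathcal H^+\oplus\mathcal A\to L^6(\Lambda^+)$. The operator $\varphi\mapsto(D_0\varphi,0)\in L^6(S^-)\oplus\mathbb C^\nu$ has index zero. It therefore differs by a finite-rank operator from a complex linear isomorphism $L_1$.

Put $L=L_0\oplus L_1$. The embedding $W^{1,6}\subset C^0$ is compact, so $\mu-L$ is compact on bounded sets. Hence $\Phi=L^{-1}\mu$ is a compact perturbation of the identity. It is equivariant for scalar multiplication on $\varphi$.

*The zeros are bounded.* By elliptic regularity, zeros of $\mu$ are smooth solutions of (SW$_{j(x)}$). By (2), $\varphi$ is uniformly bounded in $C^0$. The curvature equation then bounds $d^+a$ in $L^6$, and hence $a$ in $W^{1,6}$. The Dirac equation bounds $D_0\varphi$ in $L^6$, and hence $\varphi$ in $W^{1,6}$. By hypothesis there are no zeros with $x\in\partial B$. So for large $R$, the map $\Phi$ has no zeros on the boundary of
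$$U=B\times\{\|a\|<R\}\times\{\|\varphi\|<R\}.$$

*The degree, computed twice.* The map $\Phi$ omits every value $L^{-1}(0,0,z)$ with $0\neq z\in\mathbb C^\nu$. Since $\nu>0$, this gives $\deg(\Phi,U)=0$.

On the other hand, write $(F_0+\eta_{j(x)})^+=w(j(x))+d^+a_x$ with $a_x\in\mathcal A$. On the fixed subspace $\{\varphi=0\}$,
$$\Phi_0(x,a)=\bigl(w(j(x)),\ a+a_x\bigr).$$
Take $R>\max_x\|a_x\|$. Then $w\circ j\ne0$ on $\partial B$, since otherwise $(x,-a_x,0)$ would be a zero on $\partial U$. Scaling $a_x$ to $0$ thus creates no zeros on the boundary, so $\Phi_0$ has degree $\deg(w\circ j,B)$. By Lemma 4, this equals $\deg(\Phi,U)=0$. ∎

## 5. Proof of Theorem 1

Suppose that $-\chi(\Sigma_i)<|c\cdot\alpha_i|$ for every $i$. Reversing the orientation of a surface changes neither $P$ nor admissibility, so we may assume $c\cdot\alpha_i>0$. Then
$$c\cdot\alpha_i-\chi^-(\Sigma_i)\ge1\quad\text{for all }i .$$
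By (3), the equations (SW$_t$) have no solution when $t\in P$ and $|t|$ is large. Since $j$ is proper, Proposition 5 shows that $w\circ j$ has degree zero on all large balls centred at $0$.

It remains to compare $w$ with an admissible map, which is linear algebra. Let $p:H^2(X;\mathbb R)\to V^+$ be the orthogonal projection for the intersection form. Its kernel is negative definite, so there is $\delta>0$ such that
$$\|pv\|\ge\delta\|v\|\quad\text{whenever }v^2\ge0.\tag{7}$$
Here $\|\cdot\|$ is the $L^2$ norm on harmonic forms. In particular $p:\mathcal H^+\to V^+$ is an isomorphism, so $pw\circ j$ also has degree zero on large balls.

**An admissible map.** Suppose the surfaces indexed by $I$ are pairwise disjoint. The intersection form vanishes on the span of their classes, so $p$ is injective on that span by (7). Hence there is $v_I\in V^+$ with $v_I\cdot\alpha_i=c\cdot\alpha_i$ for all $i\in I$. Put $v_\emptyset=0$ and $\theta_i=\min\{t_i,1\}$, and define
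$$G(t)=\sum_I\Bigl(\prod_{i\in I}\theta_i\prod_{i\notin I}(1-\theta_i)\Bigr)v_I,$$
where the sum is over all such $I$. For $t\in P$ the weights sum to $1$. If $t_i\ge1$, only sets containing $i$ contribute. So $G$ is bounded, and it is admissible for any choice of $R_i\ge1$.

**Two straight-line homotopies.** Let $t\in P$ with $|t|$ large, and write $\alpha=\alpha(t)$.

First, we have $G(t)\cdot\alpha_i\geq1$ whenever $t_i\geq1$, and $G$ is bounded. Therefore
$$G(t)\cdot p\alpha=\sum_it_i\,G(t)\cdot\alpha_i\ge|t|-C>0 .$$
So the segment in $V^+$ from $G(t)$ to $p\alpha$ avoids $0$.

Second, $\alpha^2=0$ and $c\cdot\alpha\ge|t|$, so $\|\alpha^+\|=\|\alpha^-\|\ge|t|/C$. For $0\le\tau\le1$,
$$(1-\tau)w(t)+\tau\alpha=(\alpha^++\tau\alpha^-)+2\pi(1-\tau)c^+ .$$
The first summand has nonnegative square and norm at least $|t|/C$, while the second is bounded. By (7), the segment from $pw(t)$ to $p\alpha$ avoids $0$.

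It follows that $G\circ j$ has the same degree as $pw\circ j$ on large balls, namely zero. This says that $j^*G^*=0$. By (i) we get $G^*=0$, which contradicts (ii). ∎
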